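\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\hocolim}{hocolim}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Borsuk--Ulam type theorems for arbitrary degree]{Borsuk--Ulam type theorems for multivalued maps of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

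\begin{document}

\begin{abstract}
We find the optimal distance in the Borsuk--Ulam theorem for families of integral $0$-cycles that sweep out $S^n$ with degree $d\neq 0$. It equals $\arccos\left(-\frac1{q-1}\right)$, where $q$ is the least positive integer not dividing $d$, provided $n\ge q(q-2)$. For multivalued maps to Euclidean spaces the same lower bound holds, and in large dimensions it is optimal among the degrees not divisible by a given prime. In particular, the antipodal theorem fails in degree two.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the classical statement~\cite{borsuk}.

\begin{theorem}[K.~Borsuk, S.~Ulam, 1933]
Every continuous map $S^n\to\R^n$ has a fiber containing two opposite points.
\end{theorem}

A pair of maps $S^n\xleftarrow{g}Z\xrightarrow{f}Y$ can be viewed as a multivalued map from the sphere to $Y$, with fibers $g(f^{-1}(y))$. The next extension was found by Calegari~\cite{calegari} for degree one and $Y=\R^n$, and by Akopyan, Karasev, and Volovikov~\cite[Section~6]{akv} in general.

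\begin{theorem}[D.~Calegari; A.~Akopyan, R.~Karasev, A.~Volovikov]
\label{odd}
If $Z$ is a closed $n$-manifold, $Y$ is an open $n$-manifold, and $g$ has odd degree, then some set $g(f^{-1}(y))$ contains two opposite points.
\end{theorem}

The proofs work modulo $2$ and say nothing about even degrees. For this reason the application to Lipschitz maps of ellipsoids in~\cite{akv} was left open for nonzero even degree.

Here we treat all nonzero degrees. The antipodal pair turns out to be the first member of a sequence of regular simplices, and the arithmetic of the degree $d$ decides which of them governs the answer:
\[
\begin{array}{c|c|c|c|c|c}
\text{degree} & 2\nmid d & 2\mid d,\ 3\nmid d & 6\mid d,\ 4\nmid d & 12\mid d,\ 5\nmid d & 60\mid d,\ 7\nmid d\\ \hline
\text{distance} & \pi & 2\pi/3 & \arccos(-1/3) & \arccos(-1/4) & \arccos(-1/6)
\end{array}
\]
The precise statements are in Section~\ref{statements}. The lower bound develops the contraction in the space of cycles from~\cite{gromov,akv}, with pairs of points replaced by $k$-tuples. The main work is to show that there are no further obstructions. For this we use the Goodwillie tower of the space of cycles. The question about ellipsoids is answered in Section~\ref{ellipsoids}.

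\section{The optimal distance for a given degree}
\label{statements}

All manifolds below are smooth and have no boundary. An \emph{open} manifold is one without compact components. The sphere $S^n$, $n\ge1$, carries the angular metric. Put
\[
\theta_k=\arccos\left(-\frac1{k-1}\right),\qquad \ell_t=\lcm(1,2,\dots,t).
\]
Thus $\theta_k$ is the distance between two vertices of a regular simplex with $k$ vertices, inscribed in the sphere and centered at the origin.

We use the standard simplicial model for the space of integral $0$-cycles of total weight zero.

\begin{definition}
For a space $X$, let $G_j(X)$ be the group of singular $j$-chains $z=\sum n_\sigma\sigma$ with $\sum n_\sigma=0$. These groups form a simplicial abelian group $G(X)$, the \emph{space of cycles}. We regard $z$ as the family of $0$-cycles $\sum n_\sigma\sigma(y)$, $y\in\Delta^j$, and call the sets $\{\sigma(y):n_\sigma\ne0\}$ its \emph{fibers}.
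\end{definition}

\begin{definition}
Let $X$ be a closed connected oriented $n$-manifold. A \emph{sweepout} of $X$ is an integral $n$-cycle
\[
w=\sum_\alpha c_\alpha[z_\alpha],\qquad z_\alpha\in G_n(X),
\]
of the pointed simplicial set $G(X)$. Here the symbols $[z]$, $z\neq 0$, are linearly independent, and $[0]=0$. The \emph{fibers} of $w$ are those of the $z_\alpha$. The chain $\lambda(w)=\sum c_\alpha z_\alpha$ is a singular cycle. If it represents $d[X]$, we say that $w$ has \emph{degree} $d$.

When $X$ has a metric, $\beta_d(X)$ denotes the infimum of those $\delta$ for which some sweepout of degree $d$ has all fibers of diameter at most $\delta$.
\end{definition}

After gluing the simplices of $w$, a sweepout becomes a continuous family of $0$-cycles parametrized by an oriented $n$-dimensional pseudomanifold. This is the integral version of the families used in~\cite{akv}. Our main result is the following.

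\begin{theorem}
\label{main}
Let $d\ne0$ and let $q$ be the least positive integer that does not divide $d$. Then $\beta_d(S^n)\ge\theta_q$ for every $n$, and
\[
\beta_d(S^n)=\theta_q\qquad\text{for } n\ge q(q-2).
\]
\end{theorem}

The next two theorems deal with maps of manifolds, as in Theorem~\ref{odd}.

\begin{theorem}
\label{maps-lower}
Let $Z$ be a closed oriented $n$-manifold, and let $Y$ be an oriented manifold that is either open of dimension $n$ or of smaller dimension. Let $f:Z\to Y$ and $g:Z\to S^n$ be continuous, and let $k$ be a positive integer not dividing $\deg g$. Then there are points $x_1,\dots,x_k\in Z$, not necessarily distinct, with
\[
f(x_1)=\dots=f(x_k),\qquad 0\in\operatorname{conv}\{g(x_1),\dots,g(x_k)\}.
\]
In particular, some set $g(f^{-1}(y))$ has diameter at least $\theta_k$.
\end{theorem}

\begin{theorem}
\label{maps-upper}
For every prime $p$ and every integer $c\ge0$ there are positive integers $n_0$ and $d_0$, with all prime factors of $d_0$ less than $p$, such that the following holds. For every $n\ge n_0$, every multiple $d$ of $d_0$, and every $\epsilon>0$, there are a closed oriented $n$-manifold $Z$, a map $g:Z\to S^n$ of degree $d$, and a map $f:Z\to\R^{n-c}$ with
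\[
\diam g(f^{-1}(y))\le\theta_p+\epsilon\qquad\text{for all } y.
\]
For $p=3$ and $c=0$ one can take $d_0=2$ and $n_0=5$.
\end{theorem}

So for $n\ge5$ and every even degree not divisible by $3$, the distance $\pi$ in Theorem~\ref{odd} has to be replaced by exactly $2\pi/3$, already for $Y=\R^n$. Lowering the dimension of the target by a fixed amount does not bring the antipodal pair back for all even degrees.

The method also applies to arbitrary Riemannian metrics. Recall that the Urysohn width $\UW_{n-1}(X)$ is the infimum of those $\delta$ for which $X$ has a finite open cover of multiplicity at most $n$ by sets of diameter at most $\delta$.

\begin{theorem}
\label{riemannian}
Let $X$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, with injectivity radius $\rho$ and convexity radius $\kappa$. Then $\beta_d(X)\ge\rho$ for odd $d$, and $\beta_d(X)\ge\kappa$ for all $d\ne0$. If $d$ is divisible by $\ell_{n-1}$, then
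\[
\beta_d(X)\le\UW_{n-1}(X).
\]
\end{theorem}

\begin{remark}
Together with Guth's inequality $\UW_{n-1}(X)\le C_n(\vol X)^{1/n}$ from~\cite{guth}, this bounds $\beta_d(X)$ by the volume when $\ell_{n-1}\mid d$. No such bound exists for odd $d$ and $n\ge3$. Indeed, $S^n$ has metrics of arbitrarily small volume in which all opposite points are at distance at least $1$, see~\cite{croke}, and every sweepout of odd degree has a fiber with opposite points.
\end{remark}

\section{Contraction of $k$-tuples and the lower bounds}

The following notion is a $k$-point version of the short path maps of~\cite{akv}.

\begin{definition}
Let $\mathcal D\subseteq X^k$ be invariant under permutations. A \emph{centering} on $\mathcal D$ assigns continuously to each $(x_1,\dots,x_k)\in\mathcal D$ a path $s(x_1,\dots,x_k):[0,1]\to X$ starting at $x_1$. We require that the path is symmetric in $x_2,\dots,x_k$ and that its endpoint is symmetric in all $k$ points.
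\end{definition}

\begin{lemma}
\label{divisibility}
Suppose $\mathcal D\subseteq X^k$ has a centering and $w$ is a sweepout of degree $d$. If $F^k\subseteq\mathcal D$ for every fiber $F$ of $w$, then $k$ divides $d$.
\end{lemma}

\begin{proof}
Let $z=\sum n_a a$ be a finite integral combination of elements of a set $A$, with $\sum n_a=0$. Treat the elements of $A$ as commuting variables and define homogeneous polynomials $e_i(z)$ with integer coefficients by
\[
\prod_a(1+ua)^{n_a}=\sum_{i\ge0}e_i(z)u^i .
\]
Put
\[
\tilde e_k(z)=\sum_a a\otimes\frac{\partial e_k(z)}{\partial a}.
\]
This is an integral combination of symbols $a_1\otimes a_2\cdots a_k$, in which all $a_i$ belong to the support of $z$. The operation $e_k$ commutes with arbitrary maps of sets $A\to A'$. By the chain rule, so does $\tilde e_k$. Also $\tilde e_k(0)=0$. We need two identities.

(1) The map $a_1\otimes a_2\cdots a_k\mapsto a_1a_2\cdots a_k$ takes $\tilde e_k(z)$ to $k\,e_k(z)$. This is Euler's identity.

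(2) The map $a_1\otimes a_2\cdots a_k\mapsto a_1$ takes $\tilde e_k(z)$ to $(-1)^{k-1}z$. To see this, differentiate the generating function with respect to $a$ and set all variables from $A$ equal to $1$. Since the total weight is zero, the result is $n_au/(1+u)$, whose coefficient of $u^k$ is $(-1)^{k-1}n_a$.

Now take for $A$ the sets of singular simplices of $X$. The symbols $\sigma_1\otimes\sigma_2\cdots\sigma_k$ with $(\sigma_1(y),\dots,\sigma_k(y))\in\mathcal D$ for all $y$ form a simplicial set $M$. Since $\tilde e_k$ commutes with the face maps and $w=\sum c_\alpha[z_\alpha]$ is a cycle, the chain
\[
\gamma=\sum_\alpha c_\alpha\tilde e_k(z_\alpha)
\]
is an $n$-cycle of $M$. The formula $s(\sigma_1(y),\dots,\sigma_k(y))(\tau)$ defines a homotopy $h_\tau:|M|\to X$.

By (2), $h_0$ takes $\gamma$ to $(-1)^{k-1}\lambda(w)$. The singular simplex that $h_1$ assigns to $\sigma_1\otimes\sigma_2\cdots\sigma_k$ depends only on the monomial $\sigma_1\cdots\sigma_k$. Hence, by (1), $h_1$ takes $\gamma$ to $k$ times an integral chain, which is then also a cycle. So $d[X]$ is divisible by $k$ in $H_n(X;\Z)$.
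\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{riemannian}]
On the sphere, let $\mathcal D$ consist of the $k$-tuples whose convex hull misses the origin. The radial projection of the segment from $x_1$ to $(x_1+\dots+x_k)/k$ is a centering. Thus, if $k\nmid d$, some fiber contains points with $\sum_{i=1}^k\mu_ix_i=0$, where $\mu_i\ge0$ and $\sum\mu_i=1$. Assume $\mu_1$ is the largest weight, so $1/k\le\mu_1<1$. Taking the scalar product with $x_1$, we find $i$ such that
\begin{equation}
\label{jung}
\langle x_1,x_i\rangle\le-\frac{\mu_1}{1-\mu_1}\le-\frac1{k-1}.
\end{equation}
With $k=q$ this gives $\beta_d(S^n)\ge\theta_q$.

In a Riemannian manifold, pairs at distance less than $\rho$ are centered by moving to the midpoint. Tuples of diameter less than $\kappa$ are centered by moving along the shortest geodesic to the center of the smallest enclosing ball. This center is unique by strict convexity of balls, and so it depends continuously on the tuple. Apply the lemma with $k=2$ and with $k>|d|$, respectively.
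\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps-lower}]
Multiplying $Y$ by a Euclidean space if necessary, we assume it is open of dimension $n$. By compactness of $Z$, the conclusion passes to uniform limits of $f$. So by general position we may assume that $f$ is simplicial and injective on each simplex.

Order the vertices of $Y$. This parametrizes every $n$-simplex $\tau$ of $Y$, and every $n$-simplex $\sigma$ of $Z$ over it, by $\Delta^n$. Let $o_\tau,o_\sigma=\pm1$ be the signs of these parametrizations. Put
\[
z_\tau=o_\tau\sum_{f(\sigma)=\tau}o_\sigma\,(g\circ\sigma),\qquad w=\sum_\tau o_\tau[z_\tau].
\]
The coefficients of $z_\tau$ are the local degrees of $f$. Their sum is zero because $Y$ is open. Only finitely many $z_\tau$ are nonzero.

If $\tau$ and $\tau'$ share an $(n-1)$-face, then $z_\tau$ and $z_{\tau'}$ have the same restriction to it, because $\sum o_\sigma\sigma$ is a cycle. Hence $w$ is a sweepout, and $\lambda(w)$ represents $g_*[Z]$. Each of its fibers lies in some $g(f^{-1}(y))$. The previous proof now gives the $k$ points, and~\eqref{jung} gives the distance.
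\end{proof}

\section{Splitting the Goodwillie tower up to a multiple}

To construct sweepouts we have to lift a multiple of $[X]$ through the map $\lambda$. This section provides the algebra for that.

We work in the $\infty$-category of spectra, and natural maps are morphisms in the corresponding functor category. We write $\Sp$ for the sphere spectrum. A spectrum is \emph{$r$-connective} if its homotopy groups vanish in degrees below $r$. Homotopy colimits preserve this property.

We use the following known description of the Goodwillie tower~\cite{goodwillie} of $\Sigma^\infty\Omega^\infty$, see~\cite[Corollary~1.3]{ak} and~\cite[Section~6.2]{kuhn}.

\begin{theorem}[T.~Goodwillie, G.~Arone; S.~Ahearn, N.~Kuhn]
The counit $\Sigma^\infty\Omega^\infty E\to E$ factors through a natural tower
\[
\Sigma^\infty\Omega^\infty E\to\dots\to P_3E\to P_2E\to P_1E=E.
\]
The fiber of $P_uE\to P_{u-1}E$ is naturally equivalent to $D_uE=(E^{\wedge u})_{h\Sym_u}$. If $E$ is $1$-connective, the connectivity of $\Sigma^\infty\Omega^\infty E\to P_tE$ tends to infinity with $t$.
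\end{theorem}

Let $K_tE$ be the fiber of $\Sigma^\infty\Omega^\infty E\to P_tE$. For an $r$-connective $E$ the spectrum $D_uE$ is $ur$-connective. Therefore
\begin{equation}
\label{connectivity}
E\text{ is $r$-connective, } r\ge1\quad\Longrightarrow\quad K_tE\text{ is $(t+1)r$-connective}.
\end{equation}

It is well known that $P_t$ splits after inverting $t!$. The point of the next lemma is the exact denominator in integral homology. The use of transfers to kill an obstruction resembles \"Ozaydin's argument~\cite{ozaydin} in the topological Tverberg problem.

\begin{lemma}
\label{splitting}
Let $R$ be $H\Z$ or $\Sp[1/t!]$. There is a natural map $s_t:E\to R\wedge P_tE$ whose composition with $R\wedge P_tE\to R\wedge E$ is $\ell_t$ times the unit map.
\end{lemma}

\begin{proof}
We construct $s_u$ for $u\le t$ by induction, starting with the unit map $s_1$. Put $Q(E)=\Sigma R\wedge D_uE$. The obstruction to lifting $s_{u-1}$ to $R\wedge P_uE$ is the natural map
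\[
\eta:E\xrightarrow{s_{u-1}}R\wedge P_{u-1}E\longrightarrow Q(E).
\]
The greatest common divisor of the numbers $\binom ui$, $0<i<u$, is $p$ if $u$ is a power of a prime $p$, and is $1$ otherwise. In both cases it equals $\ell_u/\ell_{u-1}$. So it suffices to prove
\begin{equation}
\label{binomial}
\binom ui\eta=0,\qquad 0<i<u,
\end{equation}
because then $(\ell_u/\ell_{u-1})s_{u-1}$ lifts.

Let $\iota_1,\iota_2:E\to E\vee E$ be the inclusions, $\Delta=\iota_1+\iota_2$, and let $\nabla:E\vee E\to E$ be the fold map. Naturality of $\eta$ gives the following equalities of homotopy classes of natural maps:
\begin{equation}
\label{primitive}
Q(\Delta)\eta=\eta_{E\vee E}(\iota_1+\iota_2)=Q(\iota_1)\eta+Q(\iota_2)\eta.
\end{equation}

Write $(E\vee E)^{\wedge u}=E^{\wedge u}\wedge(\Sp\vee\Sp)^{\wedge u}$. The second factor is a wedge of copies of $\Sp$ indexed by the subsets $I\subseteq\{1,\dots,u\}$. The projection onto the summands with $|I|=i$ is $\Sym_u$-equivariant, so it defines a natural endomorphism $\Pi_i$ of $Q(E\vee E)$. For $0<i<u$ we have $\Pi_iQ(\iota_1)=\Pi_iQ(\iota_2)=0$. By~\eqref{primitive},
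\[
Q(\nabla)\Pi_iQ(\Delta)\,\eta=0.
\]

The endomorphism $Q(\nabla)\Pi_iQ(\Delta)$ is induced by an equivariant self-map of $\Sp$, with the trivial action, of degree $\binom ui$. After smashing with $R$, such a map is determined by its class in $R^0(B\Sym_u)$. For both choices of $R$, restriction to a point identifies this group with $\pi_0R$. So the endomorphism is multiplication by $\binom ui$, and~\eqref{binomial} follows.
\end{proof}

\section{Sweepouts with small fibers}

\begin{definition}
A \emph{$\delta$-diagram} over a metric space $X$ consists of a poset $\mathcal P$, a functor $\nu\mapsto L_\nu$ from $\mathcal P$ to nonempty path-connected spaces, and compatible maps $g_\nu:L_\nu\to X$ with $\diam g_\nu(L_\nu)\le\delta$.

We write $E_\nu$ for the fiber of $\Sigma^\infty_+L_\nu\to\Sp$, and $E_{\mathcal P}=\hocolim E_\nu$. The maps $g_\nu$ induce a map $E_{\mathcal P}\to\Sigma^\infty_+X$.
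\end{definition}

The homology of $E_\nu$ is the reduced homology of $L_\nu$. If $L_\nu$ is $(r-1)$-connected, then $E_\nu$ is $r$-connective. There is a fiber sequence
\begin{equation}
\label{sequence}
E_{\mathcal P}\to\Sigma^\infty_+\hocolim L_\nu\to\Sigma^\infty_+|\mathcal P|.
\end{equation}

\begin{lemma}
\label{lifting}
Suppose a $\delta$-diagram over a closed connected oriented $n$-manifold $X$ satisfies two conditions:
\begin{itemize}
\item[(a)] $[X]$ is in the image of $H_n(E_{\mathcal P})\to H_n(X)$;
\item[(b)] $\hocolim K_t(H\Z\wedge E_\nu)$ is $n$-connective.
\end{itemize}
Then $\beta_d(X)\le\delta$ for every multiple $d$ of $\ell_t$.
\end{lemma}

\begin{proof}
Put $M_\nu=H\Z\wedge E_\nu$. Under the Dold--Kan correspondence, $\Omega^\infty M_\nu$ is naturally equivalent to $G(L_\nu)$, and the composition
\[
H\Z\wedge\Sigma^\infty\Omega^\infty M_\nu\to H\Z\wedge M_\nu\to M_\nu
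\]
of the counit and the module action is the linearization $\lambda:[z]\mapsto z$.

By (a), some $a\in\pi_n\hocolim M_\nu$ maps to $[X]$. Applying Lemma~\ref{splitting} to the $M_\nu$, with $R=H\Z$, we get a class
\[
s_t(a)\in H_n(\hocolim P_tM_\nu)
\]
whose image in $\pi_n\hocolim M_\nu$ is $\ell_ta$. By (b), $H_{n-1}(\hocolim K_tM_\nu)=0$. So $s_t(a)$ lifts to a reduced homology class of the pointed homotopy colimit of the $G(L_\nu)$.

The maps $g_\nu$ send all $G(L_\nu)$, compatibly, into the simplicial subset of $G(X)$ formed by the chains with all fibers of diameter at most $\delta$. Push our class into this subset and represent it by a cycle $w$. Then $w$ is a sweepout with fibers of diameter at most $\delta$, and $\lambda(w)$ represents $\ell_t[X]$. Multiples of $w$ give the other degrees.
\end{proof}

Below we use the standard fact that a paracompact space with a finite open cover is equivalent to the homotopy colimit of the nonempty intersections of the cover~\cite{segal}.

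\begin{proof}[Proof of the upper bound in Theorem~\ref{riemannian}]
Take a finite open cover $\{U_i\}$ of multiplicity at most $n$ by sets of diameter at most $\delta$. Let $\mathcal P$ consist of the pairs $(I,C)$, where $I$ is a nonempty set of indices and $C$ is a component of $\bigcap_{i\in I}U_i$. Set $(I,C)\le(I',C')$ when $I\supseteq I'$ and $C\subseteq C'$, and put $L_{(I,C)}=C$.

Then $\hocolim L_\nu\simeq X$ and $\dim|\mathcal P|\le n-1$, so~\eqref{sequence} gives condition (a). Condition (b) with $t=n-1$ follows from~\eqref{connectivity} with $r=1$.
\end{proof}

For the sphere we need a diagram whose spaces are highly connected. It comes from a map with joins of finite sets as fibers. This map is in the spirit of the known maps from spheres to polyhedra without antipodal coincidences, see~\cite{vs}.

\begin{lemma}
\label{joins}
Let $q\ge3$, $j\ge2$, and $n=j(q-1)-1$. For every $\epsilon>0$ there is a finite $(\theta_q+\epsilon)$-diagram over $S^n$ such that all $E_\nu$ are $(j-1)$-connective, $E_{\mathcal P}\simeq\Sigma^n\Sp$, and $H_n(E_{\mathcal P})\to H_n(S^n)$ is an isomorphism.

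These diagrams can be chosen so that $\hocolim F(E_\nu)$ does not depend on $\epsilon$, naturally in the functor $F$ from spectra to spectra or to pointed spaces.
\end{lemma}

\begin{proof}
Let $V\subset\R^q$ be the hyperplane of vectors with coordinate sum zero. Let $v_1,\dots,v_q$ be the orthogonal projections of the basis vectors to $V$. Then
\[
|v_i|^2=1-\frac1q,\qquad\langle v_i,v_{i'}\rangle=-\frac1q\quad(i\ne i').
\]
For $x\in V$ let $m(x)\ge0$ be its largest coordinate, and let $I(x)$ be the set of indices where this value is attained. Put $C=\{y\in V:|I(y)|\ge2\}$.

Define $\psi:V\to C$ by $\psi(x)=x-sv_i$, where $i\in I(x)$ and $s$ is the difference between the two largest coordinates of $x$. This map is continuous and piecewise linear. Its fibers are unions of rays:
\[
\psi^{-1}(y)=\{y+sv_i: s\ge0,\ i\in I(y)\}.
\]
On these rays $m(y+sv_i)=m(y)+s(1-1/q)$.

Now consider
\[
T=\Bigl\{x\in V^j:\sum_l m(x_l)=1\Bigr\},\qquad B=\Bigl\{y\in C^j:\sum_l m(y_l)\le1\Bigr\},
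\]
and the map $\phi:T\to B$ that applies $\psi$ to each component. The set $T$ is the boundary of a convex polytope around the origin, so the radial projection $g:T\to S^n$ is a homeomorphism. The set $B$ is star-shaped, hence contractible.

If $\sum m(y_l)=1$, the fiber $\phi^{-1}(y)$ is a point. Otherwise it consists of the tuples $(y_l+s_lv_{i_l})_l$ with $i_l\in I(y_l)$, $s_l\ge0$, and a fixed positive value of $\sum s_l$. This is the join $I(y_1)*\dots*I(y_j)$. So all fibers are $(j-2)$-connected.

Let $x_l=y_l+s_lv_{i_l}$ and $x_l'=y_l+s_l'v_{i_l'}$ be the components of two points of one fiber. For $i\in I(y_l)$ we have $\langle y_l,v_i\rangle=m(y_l)\ge0$. Therefore
\[
\langle x_l,x_l'\rangle\ge-\frac{s_ls_l'}q,\qquad |x_l|^2\ge\frac{q-1}q\,s_l^2,\qquad |x_l'|^2\ge\frac{q-1}q\,s_l'^2 .
\]
Summing over $l$ and using the Cauchy--Schwarz inequality, we obtain
\[
\langle x,x'\rangle\ge-\frac1{q-1}\sum_l|x_l||x_l'|\ge-\frac{|x||x'|}{q-1}.
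\]
This means that $\diam g(\phi^{-1}(y))\le\theta_q$.

Triangulate $T$ and $B$ so that $\phi$ is simplicial. Let $\mathcal P$ be the set of simplices of $B$, ordered by inclusion of their open stars, and let $L_\nu$ be the preimage of the open star of $\nu$. For a sufficiently fine triangulation, compactness gives $\diam g(L_\nu)\le\theta_q+\epsilon$. The space $L_\nu$ deformation retracts to the fiber over any interior point of $\nu$, so $E_\nu$ is $(j-1)$-connective. Since $\hocolim L_\nu\simeq T$ and $|\mathcal P|\cong B$, the claims about $E_{\mathcal P}$ follow from~\eqref{sequence}.

For the last claim, use subdivisions of one fixed triangulation. The carrier map $\mathcal P'\to\mathcal P$ from a subdivision is homotopy cofinal by Quillen's Theorem~A, because the relevant comma posets are subdivisions of closed simplices. If $\nu$ is the carrier of $\nu'$, then $L_{\nu'}\subseteq L_\nu$ is a homotopy equivalence, since both spaces deformation retract to the same fiber. Hence the homotopy colimits agree.
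\end{proof}

To reach the remaining dimensions we suspend.

\begin{lemma}
\label{suspension}
From a finite $\delta$-diagram over $S^n$ and $\epsilon>0$ one can construct a finite $(\delta+\epsilon)$-diagram over $S^{n+1}$, with spectra $E'_{\nu'}$, such that
\[
\hocolim F(E'_{\nu'})\simeq\Sigma\hocolim F(E_\nu).
\]
This holds naturally for all functors $F$ from spectra to spectra or pointed spaces with $F(0)\simeq *$. The map $H_{n+1}(E'_{\mathcal P'})\to H_{n+1}(S^{n+1})$ is the suspension of $H_n(E_{\mathcal P})\to H_n(S^n)$.
\end{lemma}

\begin{proof}
Subdivide $[-\pi/2,\pi/2]$ finely, and let $\mathcal Q$ be the poset of the open stars $J$ of its vertices and edges. For $(\nu,J)\in\mathcal P'=\mathcal P\times\mathcal Q$, let $L'_{\nu,J}$ be the image of $L_\nu\times J$ in the unreduced suspension of $L_\nu$. Map it to $S^{n+1}$ by
\[
(x,s)\mapsto(g_\nu(x)\cos s,\ \sin s).
\]
For unit vectors $v,v'$ we have $\langle v,v'\rangle\cos^2s+\sin^2s\ge\langle v,v'\rangle$. So the images have diameter at most $\delta+\epsilon$ if the stars are short.

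The space $L'_{\nu,J}$ is contractible when $J$ contains an end of the interval, and equals $L_\nu\times J$ otherwise. So the homotopy colimit over $\mathcal Q$ is that of $*\leftarrow F(E_\nu)\to *$, which is $\Sigma F(E_\nu)$. The last claim holds because the new maps to $S^{n+1}$ are restrictions of the suspensions of the $g_\nu$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Every positive integer below $q$ divides $d$, so $\ell_{q-1}\mid d$. If $q=2$, any sweepout of degree $d$ will do, for example a multiple of the one given by a projection $S^n\to\R^n$.

Let $q\ge3$ and apply Lemma~\ref{joins} with $j=q-1$. Then $n=q(q-2)$ and the $E_\nu$ are $(q-2)$-connective. By~\eqref{connectivity}, the spectra $K_{q-1}(H\Z\wedge E_\nu)$ are $q(q-2)$-connective. So both conditions of Lemma~\ref{lifting} hold with $t=q-1$. By Lemma~\ref{suspension} they persist in every larger dimension, with an arbitrarily small increase of the diameter. Hence $\beta_d(S^n)\le\theta_q$ for all $n\ge q(q-2)$.
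\end{proof}

\section{Multivalued maps to Euclidean spaces}

To obtain manifolds and a Euclidean target, we replace homology classes by homotopy classes and apply the Pontryagin--Thom construction.

\begin{proof}[Proof of Theorem~\ref{maps-upper}]
The case $p=2$ is trivial since $\theta_2=\pi$. Let $p\ge3$. Take a diagram from Lemma~\ref{joins} with $q=p$, and put
\[
n=j(p-1)-1,\qquad m=n-c,\qquad A=\hocolim\Omega^\infty\Sigma^{-c}E_\nu,
\]
where the homotopy colimit is pointed. The counit gives a map
\[
\Sigma^\infty A\to\Sigma^{-c}E_{\mathcal P}\simeq\Sigma^m\Sp.
\]
It assigns an integer \emph{degree} to every element of $\pi_m(A)$, $\pi_m^s(A)$, or $H_m(A)$. By Lemma~\ref{joins}, the space $A$ and this map do not depend on $\epsilon$ up to equivalence. So the numbers $d_0$ and $n_0$ chosen below do not depend on it either.

\emph{Step 1: a homotopy class of degree $d_0$.} Choose $j$ so large that $r=j-1-c\ge1$ and $pr\ge m$. The second inequality is equivalent to $j\ge(p-1)(c+1)$. By~\eqref{connectivity}, $\hocolim K_{p-1}(\Sigma^{-c}E_\nu)$ is $m$-connective.

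Apply Lemma~\ref{splitting} with $t=p-1$ and $R=\Sp[1/t!]$ to the generator of $\pi_m(\Sigma^{-c}E_{\mathcal P})$. The resulting class lifts to an element of $\pi_m^s(A)[1/t!]$ of degree $\ell_t$. Clearing denominators gives an element of $\pi_m^s(A)$ whose degree $d_0>0$ has only prime factors less than $p$.

The space $A$ is connected. By the Freudenthal theorem, our element comes from $\pi_{m+h}(\Sigma^hA)$ for every $h\ge m$. By Lemma~\ref{suspension}, $\Sigma^hA$ is the space associated in the same way with a diagram over $S^{n+h}$. Thus, in every sufficiently large dimension $n$, we have a $(\theta_p+\epsilon)$-diagram for which $\pi_{n-c}(A)$ contains an element of degree $d_0$. It then contains elements of all degrees divisible by $d_0$.

\emph{Step 2: the case $p=3$, $c=0$.} Here we take $j=3$, so $n=m=5$ and the $E_\nu$ are $2$-connective. The space $A$ is a pointed homotopy colimit of simply connected spaces, hence simply connected. The fiber of $\Sigma^\infty A\to\Sigma^5\Sp$ is $4$-connective by~\eqref{connectivity} with $t=1$. So $A$ is $3$-connected, and the Hurewicz map $\pi_5(A)\to H_5(A)$ is onto.

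The spectra $K_2E_\nu$ are $6$-connective. Hence Lemma~\ref{splitting} with $t=2$ and $R=H\Z$ gives an element of $H_5(A)$ of degree $\ell_2=2$. It comes from $\pi_5(A)$, and its suspensions serve for all $n\ge5$.

\emph{Step 3: from a homotopy class to a manifold.} Let $a\in\pi_m(A)$ have degree $d$, where $m=n-c$. The space
\[
W(L)=\operatorname*{colim}_N\Omega^{N+c}(S^N\wedge L_+)
\]
is a strictly functorial model of $\Omega^\infty\Sigma^{-c}\Sigma^\infty_+L$. The maps $E_\nu\to\Sigma^\infty_+L_\nu$ take $a$ to the class of a based map $S^m\to\hocolim W(L_\nu)$. Compose it with the map to $W(S^n)$ given by the $g_\nu$. By compactness the result is adjoint, for some $N$, to a based map
\[
\Phi:S^m\wedge S^{N+c}\to S^N\wedge S^n_+ .
\]
By construction, for each $y\in\R^m\subset S^m$ there is $\nu$ such that all values of $\Phi(y,\cdot)$ other than the base point lie in $\R^N\times g_\nu(L_\nu)$.

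Perturb $\Phi$ by less than $\epsilon$ near the preimage of $\{0\}\times S^n$, making it smooth there and transversal to this submanifold. Then
\[
Z=\Phi^{-1}(\{0\}\times S^n)\subset\R^m\times\R^{N+c}
\]
is a closed framed manifold of dimension $m+c=n$. Let $g:Z\to S^n$ be the restriction of $\Phi$, and let $f:Z\to\R^m$ be the projection. By the Pontryagin--Thom correspondence, $g_*[Z]$ is the image of $a$ in $H_n(S^n)$, so $\deg g=d$ for a suitable orientation. Each set $g(f^{-1}(y))$ lies in the $\epsilon$-neighborhood of some $g_\nu(L_\nu)$, and so has diameter at most $\theta_p+3\epsilon$. Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Lipschitz maps between ellipsoids}
\label{ellipsoids}

The following statement was proved in~\cite{akv} for odd degree by means of antipodal pairs, and the even case was asked there. By Theorem~\ref{maps-upper}, such pairs are not available for even degrees. The convex hull in Theorem~\ref{maps-lower} takes their place.

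\begin{theorem}
Let $\mathcal E_a,\mathcal E_b\subset\R^n$, $n\ge2$, be the surfaces of ellipsoids with semiaxes $a_1\le\dots\le a_n$ and $b_1\le\dots\le b_n$. If some map $\Lambda:\mathcal E_a\to\mathcal E_b$ of nonzero degree is $1$-Lipschitz for the Euclidean distance, then $a_k\ge b_k$ for every $k$.
\end{theorem}

\begin{proof}
Put both ellipsoids in their principal axes. For $k=n$ the claim holds because $\Lambda$ is onto.

Let $k<n$ and $X=\mathcal E_b\cap\{x_1=\dots=x_{k-1}=0\}$. This is a linear image of $S^{n-k}$, and all its points have norm at least $b_k$. Choose a smooth map $g:\mathcal E_a\to\mathcal E_b$ that is $\epsilon$-close to $\Lambda$ and transversal to $X$. Then $Z=g^{-1}(X)$ is a closed oriented manifold, and for small $\epsilon$ the map $g:Z\to X$ has nonzero degree. Let $f:Z\to\R^{n-k}$ be given by the last $n-k$ coordinates.

Theorem~\ref{maps-lower} gives points $z_i$ in one fiber of $f$ and convex weights $\mu_i$ with $\sum\mu_ig(z_i)=0$. Hence
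\[
\sum_{i,l}\mu_i\mu_l|g(z_i)-g(z_l)|^2=2\sum_i\mu_i|g(z_i)|^2\ge2b_k^2 .
\]
Let $z_i'$ be the projection of $z_i$ to the first $k$ coordinates. Then $|z_i'|\le a_k$ and $|z_i-z_l|=|z_i'-z_l'|$, so
\[
\sum_{i,l}\mu_i\mu_l|z_i-z_l|^2\le2\sum_i\mu_i|z_i'|^2\le2a_k^2 .
\]
Since $|g(z_i)-g(z_l)|\le|z_i-z_l|+2\epsilon$, we get $\sqrt2\,b_k\le\sqrt2\,a_k+2\epsilon$. It remains to let $\epsilon\to0$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not give the value of $\beta_d(S^n)$ for $n<q(q-2)$. Some restriction on the dimension is necessary: Carath\'eodory's theorem and~\eqref{jung} give $\beta_d(S^n)\ge\theta_{n+2}$ for every $d\ne0$.
\end{remark}

\begin{remark}
For maps of manifolds to $\R^n$ with $n$ large, our results give the exact distance for every degree not divisible by $6$ and, for each prime $p$, for the multiples of $d_0$ not divisible by $p$. We have not determined it for the other degrees, such as $d=6$. There a Euclidean parameter space may impose more obstructions than a pseudomanifold does.
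\end{remark}

\begin{thebibliography}{99}

\bibitem{ak} S.~T.~Ahearn and N.~J.~Kuhn. Product and other fine structure in polynomial resolutions of mapping spaces. \emph{Algebr. Geom. Topol.}, 2:591--647, 2002.

\bibitem{akv} A.~Akopyan, R.~Karasev, and A.~Volovikov. Borsuk--Ulam type theorems for metric spaces. arXiv:1209.1249.

\bibitem{borsuk} K.~Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund. Math.}, 20:177--190, 1933.

\bibitem{calegari} D.~Calegari. A degree one Borsuk--Ulam theorem. \emph{Bull. Austral. Math. Soc.}, 61:267--268, 2000.

\bibitem{croke} C.~B.~Croke. Small volume on big $n$-spheres. \emph{Proc. Amer. Math. Soc.}, 136:715--717, 2008.

\bibitem{goodwillie} T.~G.~Goodwillie. Calculus III: Taylor series. \emph{Geom. Topol.}, 7:645--711, 2003.

\bibitem{gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.

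\bibitem{guth} L.~Guth. Volumes of balls in Riemannian manifolds and Uryson width. \emph{J. Topol. Anal.}, 9:195--219, 2017.

\bibitem{kuhn} N.~J.~Kuhn. Goodwillie towers and chromatic homotopy: an overview. \emph{Geom. Topol. Monogr.}, 10:245--279, 2007.

\bibitem{ozaydin} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, University of Wisconsin--Madison, 1987.

\bibitem{segal} G.~Segal. Classifying spaces and spectral sequences. \emph{Publ. Math. IH\'ES}, 34:105--112, 1968.

\bibitem{vs} A.~Yu.~Volovikov and E.~V.~Shchepin. Antipodes and embeddings. \emph{Sb. Math.}, 196(1):1--28, 2005.

\end{thebibliography}

\end{document}
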